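\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rhob}{\overline{\rho}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
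\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sign}{sign}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{Entropic-Wasserstein barycenters:\\ linearization and CLT without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a central limit theorem for entropic-Wasserstein barycenters on a bounded convex domain, with no assumption on the random measures it carries. Convergence holds in $W^{s,p}$ for all $sp<1$, and this range is optimal. On unbounded convex domains we obtain the theorem in $L^1\cap L^2$ for measures of bounded support. The main step is to differentiate the Brenier potential with respect to the source density when the compactly supported target is arbitrary. We also show that the theorem fails on a nonconvex polygon, and that it fails on $\R^2$ for measures with exponential moments.
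\end{abstract}

\textbf{Keywords:} entropic-Wasserstein barycenters, linearized Monge--Amp\`ere equation, central limit theorem.

\medskip

\textbf{MS Classification: 49Q22, 35J96, 60B12}.

\section{Introduction}\label{sec-intro}

The Wasserstein barycenter of Agueh and Carlier \cite{AC} is the Fr\'echet mean of a random probability measure for the quadratic transport distance. Bigot, Cazelles and Papadakis \cite{BCP} proposed to penalize it by the entropy on a domain $\Omega$. The penalized barycenter $\rhob$ has a positive density, and the strong convexity of the entropy gives rates of convergence for its empirical version $\rhob_n$ (see \cite{BCP}, \cite{Escande}). Carlier, Eichinger and Kroshnin \cite[Theorem~6.2]{CEK} then proved a central limit theorem (CLT) for $\sqrt n(\rhob_n-\rhob)$ in $H^2$. They assume that $\Omega$ is a ball, or a smooth uniformly convex set, and that the random measure has a density which is uniformly bounded below and uniformly bounded in $C^{1,\alpha}$. They also outline a variant in $L^2$ for discrete measures whose atoms have masses and mutual distances bounded below \cite[Remark~6.3]{CEK}. We know of no later CLT for these barycenters (those of \cite{LGC} concern another regularization). Vanishing densities, measures on curves and general point clouds are thus excluded, and so is $\Omega=\R^d$.

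\smallskip

The obstacle is that one has to differentiate the Brenier potential with respect to the source density. This has been done in the semi-discrete case \cite{KMT} and within the regularity theory for Monge--Amp\`ere equations \cite{CEK}, \cite{MBNW}, \cite{GS}. The most general result of the second kind that we know, due to Caja-Lopez, Delgadino and Kitagawa \cite{CDK}, treats H\"older densities bounded below on uniformly convex domains. Letrouit and Manole \cite{LM} and Han and Zhu \cite{HZ} reach arbitrary targets through uniform estimates on the linearized equation. This gives Lipschitz bounds on the potentials, whereas a CLT requires a derivative.

\smallskip

Our aim is to remove all regularity assumptions. We prove in Theorem~\ref{thm:CLT} that on a bounded convex domain the CLT holds for \emph{every} law on $\cP(\overline\Omega)$. It holds in $W^{s,p}(\Omega)$ whenever $sp<1$, and the error is of order $n^{-1/2}$ in $L^\infty$ and in $W^{1,1}$. On an unbounded convex domain, $\R^d$ included, the CLT holds in $L^1\cap L^2$ as soon as the radius of the support is square integrable. One would like to go further and assume only a second moment, on any connected domain, since this suffices for the law of large numbers. We show that this is false in two ways. On a nonconvex polygon the limit can be non-Gaussian. On $\R^2$ there may be no limit, even for a law carried by four measures with exponential moments. The range $sp<1$ cannot be enlarged either, so the $H^2$ topology of \cite{CEK} is specific to smooth data.

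\smallskip

The proof rests on Theorem~\ref{thm:lin}: for any compactly supported target, the Brenier potential $\varphi$ is differentiable in the source density. The derivative is given by the Green operator of the form $\int (D^2\varphi)^{-1}\nabla h\cdot\nabla h\dd\rhob$, which we define when $D^2\varphi$ is only a matrix-valued measure, possibly singular and degenerate. We obtain it by matching two bounds on the second variation of the transport cost. The upper bound is local. The lower bound is first proved for a log-concave source, along generalized geodesics, and then transferred to $\rhob$, using that the dual energy is linear in the source.

\smallskip

Section~\ref{sec-setting} fixes the notation and the assumptions. Section~\ref{sec-properties} contains stability estimates which are uniform in the target, and section~\ref{sec-lin} the linearization. The CLT is proved in section~\ref{sec-CLT}. The counterexamples are given in section~\ref{sec-counter}, and the appendix contains a probabilistic lemma needed for the last of them.

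\section{Setting, assumptions and preliminaries}\label{sec-setting}

Let $\lambda>0$ and let $\Omega\subset\R^d$ be open and connected with negligible boundary. We identify absolutely continuous measures with their densities and write $m_p(\nu)=\int|x|^p\dd\nu$. Let $P$ be a law on $\cP_2(\R^d)$ with $\E m_2(\nu)<\infty$, where $\nu\sim P$. Its entropic-Wasserstein barycenter $\rhob$ is the unique minimizer of
\[
\rho\mapsto\frac12\E W_2^2(\rho,\nu)+\lambda\int_\Omega\rho\log\rho
\]
among probability densities on $\Omega$ with finite second moment. The empirical barycenter $\rhob_n$ is the barycenter of $\frac1n\sum_{i\le n}\delta_{\nu_i}$, where the $\nu_i$ are i.i.d.\ with law $P$.

If $\mu>0$ a.e.\ on $\Omega$, we denote by $\varphi_\mu^\nu$ the convex Brenier potential from $\mu$ to $\nu$, which is unique on $\Omega$ up to a constant. We use three results of \cite{CEK}. First, a positive density $\rhob\in\cP_2(\R^d)$ is the barycenter if and only if
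\begin{equation}\label{eq:char}
\lambda\log\rhob+\tfrac12|x|^2-\E\varphi_{\rhob}^\nu\quad\text{is constant on }\Omega
\end{equation}
(Proposition~3.5 there). Second, $W_2(\rhob_n,\rhob)\to0$ a.s.\ (Theorem~6.1). Third, if $\Omega=\R^d$, then $m_p(\rhob)\le C_{p,d,\lambda}(1+\E m_p(\nu))$ for $p\ge1$ (Proposition~4.2).

Set $L(\nu)=1+\sup\{|y|:y\in\supp\nu\}$. Our only assumption is
\begin{equation}\label{eq:ass}
\Omega\text{ is convex and }\E L(\nu)^2<\infty .
\end{equation}
The second condition is automatic when $\Omega$ is bounded and $P$ is a law on $\cP(\overline\Omega)$. Until the end of section~\ref{sec-CLT}, $\Omega$ is convex. When $L(\nu)<\infty$, we extend $\varphi^\nu_\mu$ to a convex $L(\nu)$-Lipschitz function on $\R^d$.

\begin{definition}
A continuous probability density $w$ on $\Omega$ is \emph{admissible} if $\Lambda^{-1}\sigma\le w\le\Lambda\sigma$ for a constant $\Lambda$ and a probability density $\sigma=e^{-V}\ind_\Omega$, where $V\in C^2(\R^d)$ and $D^2V\ge\kappa I$ for some $\kappa>0$.
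\end{definition}

If $\varphi$ is $L$-Lipschitz and $\varphi_r$ is its mollification at scale $r$, then
\begin{equation}\label{eq:moll}
|\varphi_r-\varphi|\le Lr,\qquad D^2\varphi_r\le C_dLr^{-1}I .
\end{equation}
Applying this to $\E\varphi^\nu_{\rhob}$ with $r$ large, we see from \eqref{eq:char} that $\rhob$ is admissible under \eqref{eq:ass}.

We next rewrite the increments of $W_2^2$ as a transport cost. Let $\varphi$ be convex on $\R^d$, let $\nabla\varphi$ be a Borel selection of its subdifferential, assumed to grow at most linearly, and set
\[
\sB(x,x')=\varphi(x')-\varphi(x)-\nabla\varphi(x)\cdot(x'-x)\ge0 .
\]
Let $w,\mu$ be probability densities on $\Omega$ with finite second moments and let $\nu=\nabla\varphi_\#w$. By the gluing lemma,
\begin{equation}\label{eq:gap}
\begin{aligned}
\cT_w(\mu):=\inf_{\pi\in\Pi(w,\mu)}\int\sB\dd\pi
&=\inf_{\gamma\in\Pi(\mu,\nu)}\int\bigl(\varphi(x)+\varphi^*(y)-x\cdot y\bigr)\dd\gamma\\
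&=\tfrac12W_2^2(\mu,\nu)-\tfrac12W_2^2(w,\nu)-\int\bigl(\tfrac12|x|^2-\varphi\bigr)\dd(\mu-w).
\end{aligned}
\end{equation}
For a Lipschitz function $u$ on $\Omega$, define
\[
Su(x)=\sup_{x'\in\Omega}\bigl\{u(x)-u(x')-\sB(x,x')\bigr\}\ge0 .
\]
Note that $S$ depends on $\varphi$ and $\Omega$, but not on $w$.

\begin{lemma}\label{lem:dual}
For every Lipschitz $u$,
\begin{equation}\label{eq:dual}
\cT_w(\mu)\ge\int u\dd(w-\mu)-\int Su\dd w .
\end{equation}
If $\varphi$ is Lipschitz, $\mu>0$ a.e.\ and $u=\varphi^\nu_\mu-\varphi$, then equality holds. In this case, for every nondecreasing $1$-Lipschitz $\Theta\colon\R\to\R$,
\begin{equation}\label{eq:cacc}
S(\Theta\circ u)\le Su,\qquad \int S(\Theta\circ u)\dd w\le\int\Theta(u)\dd(w-\mu).
\end{equation}
\end{lemma}

\begin{proof}
Integrating $\sB(x,x')\ge u(x)-u(x')-Su(x)$ gives \eqref{eq:dual}. Let $u=\varphi_\mu^\nu-\varphi$ and $\psi(y)=\sup_{x\in\Omega}\{x\cdot y-\varphi^\nu_\mu(x)\}$. Then
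\[
Su(x)=\varphi_\mu^\nu(x)+\psi(\nabla\varphi(x))-x\cdot\nabla\varphi(x),\qquad
\int\varphi_\mu^\nu\dd\mu+\int\psi\dd\nu=\int x\cdot\nabla\varphi_\mu^\nu\dd\mu ,
\]
and equality follows from \eqref{eq:gap}.

Put $g=u-Su=\inf_{x'}\{u(x')+\sB(\cdot,x')\}$. Since
\[
\Theta(u(x'))+\sB(x,x')\ge\Theta\bigl(u(x')+\sB(x,x')\bigr)\ge\Theta(g(x)),
\]
we have $S(\Theta\circ u)\le\Theta(u)-\Theta(g)$. The same applies to $\id-\Theta$, so that
\[
S(\Theta\circ u)+S(u-\Theta\circ u)\le Su .
\]
This gives the first part of \eqref{eq:cacc}. For the second, subtract \eqref{eq:dual} written for $u-\Theta\circ u$ from the equality for $u$.
\end{proof}

Taking $\Theta=\id$ gives the monotonicity property
\begin{equation}\label{eq:mono}
\int(\varphi^\nu_\mu-\varphi^\nu_w)\dd(\mu-w)\le0 .
\end{equation}

\section{Properties of the Brenier potential}\label{sec-properties}

In this section and the next, $w$ is admissible, $\nu$ is compactly supported, $L=L(\nu)$ and $\varphi=\varphi_w^\nu$. Constants may depend on $w$ and $\Omega$, but never on $\nu$.

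\subsection{A Poincar\'e inequality}

The following use of the Pr\'ekopa--Leindler inequality goes back to Bobkov and Ledoux \cite{BL}. The idea of tilting the source by $e^{-\varphi}$ is taken from Delalande and M\'erigot \cite{DM}.

\begin{lemma}\label{lem:PL}
Let $K\subset\Omega$ be open and convex, and let $\tau=e^{-U}\ind_K$ be a probability density such that $U-\varphi/b$ is finite and convex on $K$, where $b>0$. If $v$ is Lipschitz on $\Omega$ and $\osc v\le b$, then $\Var_\tau(v)\le6b\int Sv\dd\tau$.
\end{lemma}

\begin{proof}
Assume $\int v\dd\tau=0$ and put $g=v-Sv$, which is bounded. For $x,x'\in K$, $s\in(0,1)$ and $z=(1-s)x+sx'$,
\[
(1-s)U(x)+sU(x')-U(z)\ge\frac{(1-s)\sB(z,x)+s\sB(z,x')}b\ge\frac sb\bigl(g(z)-v(x')\bigr).
\]
The Pr\'ekopa--Leindler inequality then yields $\int e^{-sg/b}\dd\tau\ge(\int e^{-v/b}\dd\tau)^s$. Differentiating at $s=0$, we get $b^{-1}\int Sv\dd\tau\ge\log\int e^{-v/b}\dd\tau$. We conclude with $e^{-r}\ge1-r+r^2/3$ on $[-1,1]$ and $\log(1+r)\ge r/2$ on $[0,1]$.
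\end{proof}

\begin{corollary}\label{cor:poinc}
For every bounded Lipschitz $v$,
\begin{equation}\label{eq:poinc}
\Var_w(v)\le C(L+\osc v)\int Sv\dd w .
\end{equation}
If $\Omega$ is bounded and $w(\{v\ne0\})\le m\le\frac12$, then
\begin{equation}\label{eq:FK}
\int v^2\dd w\le C(Lm^{1/d}+\osc v)\int Sv\dd w .
\end{equation}
\end{corollary}

\begin{proof}
Take $K=\Omega$ and $b=(1+C_d/\kappa)L+\osc v$. Up to a constant, let $U=V+(\varphi-\varphi_1)/b$, with $\varphi_1$ as in \eqref{eq:moll}. Then $U-\varphi/b$ is convex and $\tau/w$ is bounded above and below independently of $\nu$, which gives \eqref{eq:poinc}.

If $\Omega$ is bounded, then $w$ is bounded above and below, and convexity gives $w(B_r(x))\ge cr^d$ for $x\in\Omega$ and $r\le\diam\Omega$. Let $r=(2m/c)^{1/d}$. We use that $\int v^2\le2\Var(v)$ for any probability measure of which $\{v=0\}$ carries at least half the mass. If $r>\diam\Omega$, then $m$ is bounded below and \eqref{eq:FK} follows from \eqref{eq:poinc}. Otherwise, cover $\Omega$ by sets $K=\Omega\cap B_r(x_i)$ with $x_i\in\Omega$ and overlap bounded in terms of $d$. Apply Lemma~\ref{lem:PL} on each of them with $b=2Lr+\osc v$ and $\tau$ proportional to $e^{-\varphi/b}$, which is comparable to $w/w(K)$ on $K$. Summing over $i$ gives \eqref{eq:FK}.
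\end{proof}

\subsection{Stability}

\begin{proposition}\label{prop:stab}
There is $\delta_0\in(0,1)$ with the following property. Let $\mu=(1+f)w$ with $\int f\dd w=0$ and $\norm f_\infty\le\delta_0$, and let $u=\varphi^\nu_\mu-\varphi$ be normalized by $\int u\dd w=0$. Then, for $p<\infty$ and $K\subset\Omega$ compact,
\begin{equation}\label{eq:stab}
\norm u_{L^p(w)}\le C_pL\norm f_\infty,\qquad\norm{\nabla u}_{L^1(K)}\le C_KL\norm f_\infty .
\end{equation}
If $\Omega$ is bounded, one can take $K=\Omega$, and
\begin{equation}\label{eq:sup}
\norm u_\infty\le C_qL\norm f_{L^q(w)}\qquad\text{for every }q>d .
\end{equation}
\end{proposition}

\begin{proof}
We use De Giorgi's iteration on level sets. Let $k_1$ be a median of $u$ under $w$, let $m_j=2^{-j}$, and suppose that $w(\{u>k_j\})\le m_j$. Applying \eqref{eq:poinc} and \eqref{eq:cacc} to $v=\min((u-k_j)_+,a)$, we get
\begin{equation}\label{eq:DG}
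a^2\,w(\{u>k_j+a\})\le C(L+a)\,a\int_{\{u>k_j\}}|f|\dd w .
\end{equation}
Take $\delta_0\le1/(4C)$ and $a=4CL\norm f_\infty$. Then $k_{j+1}=k_j+a$ satisfies $w(\{u>k_{j+1}\})\le m_{j+1}$. The sublevel sets are treated in the same way. Hence $|u-k_1|/(L\norm f_\infty)$ has exponential tails under $w$, which proves the first bound in \eqref{eq:stab}.

If $\Omega$ is bounded, \eqref{eq:FK} allows us to replace $L$ by $Lm_j^{1/d}$ in \eqref{eq:DG}. The integral there is at most $m_j\delta_j$, where $\delta_j=\min(\norm f_\infty,m_j^{-1/q}\norm f_{L^q(w)})$. We may therefore take steps $a_j=4CLm_j^{1/d}\delta_j$. Since $q>d$, their sum is at most $C_qL\norm f_{L^q(w)}$, and \eqref{eq:sup} follows.

It remains to bound the gradient. Let $r=\norm f_\infty$. By \eqref{eq:cacc} and the first bound, $\int Su\dd w\le CLr^2$. Taking $x'=x\pm re_i$ in the definition of $Su$ gives, for a.e.\ $x$ at distance more than $r$ from $\partial\Omega$,
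\[
r|\partial_iu(x)|\le Su(x)+\varphi_\mu^\nu(x+re_i)+\varphi_\mu^\nu(x-re_i)-2\varphi_\mu^\nu(x).
\]
The second difference is nonnegative, and its integral over any line parallel to $e_i$ is at most $2Lr^2$. The remaining points of $K$ form a set of measure at most $C_Kr$, on which $|\nabla u|\le2L$. This is also true for $K=\Omega$ when $\Omega$ is bounded.
\end{proof}

\section{Linearization of the Monge--Amp\`ere equation}\label{sec-lin}

\subsection{The Dirichlet form}

Write the Hessian measure of $\varphi$ as $D^2\varphi=A\fm$, where $\fm=\Delta\varphi$ and $A\ge0$ has trace one. Let $\mathcal D$ be the space of functions $h\in L^1_{\rm loc}(\Omega)$ whose distributional gradient has the form
\[
Dh=A\omega\,\fm,\qquad\text{with }\omega\text{ Borel and }A\omega\cdot\omega\in L^1_{\rm loc}(\Omega,\fm).
\]
The measure $\Gamma(h)=(A\omega\cdot\omega)\fm$ does not depend on the choice of $\omega$. For a positive continuous function $w'$ on $\Omega$, set
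\[
\cE_{w'}(h)=\int_\Omega w'\dd\Gamma(h)\quad\text{if }h\in\mathcal D,\qquad\cE_{w'}(h)=+\infty\quad\text{otherwise}.
\]
The Riesz theorem in $L^2(\chi A\fm)$ shows that
\begin{equation}\label{eq:Edual}
\cE_{w'}(h)=\sup_{\chi,v}\Bigl\{2\int h\dv(\chi v)\dd x-\int\chi\,Av\cdot v\dd\fm\Bigr\},
\end{equation}
where $\chi\in C_c^\infty(\Omega)$, $0\le\chi\le w'$ and $v\in C_c^\infty(\Omega;\R^d)$. In particular, $\cE_{w'}$ is a quadratic form which is lower semicontinuous in $L^1_{\rm loc}$. We use the same symbol for its bilinear form.

\begin{example}
If $\varphi$ is smooth with $D^2\varphi>0$, then $\cE_w(h)=\int(D^2\varphi)^{-1}\nabla h\cdot\nabla h\dd w$, which is the form appearing in \cite{CEK} and \cite{CDK}. If $\nu$ has finitely many atoms $y_i$, with Laguerre cells $V_i\subset\Omega$, then $\mathcal D$ consists of the functions taking a constant value $h_i$ on each cell, and
\[
\cE_w(h)=\sum_{i<j}\frac{(h_i-h_j)^2}{|y_i-y_j|}\int_{V_i\cap V_j}w\dd\cH^{d-1},
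\]
which is the Hessian of \cite{KMT}.
\end{example}

\begin{lemma}\label{lem:liminf}
Let $u_t$ be Lipschitz functions such that $u_t/t\to h$ in $L^1_{\rm loc}(\Omega)$ along a sequence $t\downarrow0$. Then, for every positive continuous $w'$,
\[
\liminf\frac2{t^2}\int_\Omega Su_t\;w'\dd x\ge\cE_{w'}(h).
\]
\end{lemma}

\begin{proof}
Fix $\chi$ and $v$ as in \eqref{eq:Edual}. For small $t$, the map $F_t=\id+tv$ is a diffeomorphism of $\Omega$, and $Su_t(x)\ge u_t(x)-u_t(F_tx)-\sB(x,F_tx)$. The functions $(\chi-F_{t\#}\chi)/t$ are supported in a fixed compact set and converge uniformly to $\dv(\chi v)$. Hence
\[
t^{-2}\int(u_t-u_t\circ F_t)\chi\dd x\to\int h\dv(\chi v)\dd x .
\]
Let $N_r$ be the density of $F_{r\#}(\chi\,v\otimes v\dd x)$. Taylor's formula and a change of variables give
\[
\int\sB(x,F_tx)\chi(x)\dd x=t^2\int_0^1(1-s)\int\operatorname{tr}(AN_{st})\dd\fm\dd s
\]
for smooth $\varphi$, and then for all convex $\varphi$ by mollification. Since $N_r\to\chi\,v\otimes v$ uniformly, the right-hand side is $\frac{t^2}2\int\chi Av\cdot v\dd\fm+o(t^2)$. The claim follows from \eqref{eq:Edual}.
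\end{proof}

\subsection{The case of a log-concave source}

The next lemma is the key step. We keep $\varphi$ fixed and replace $w$ by the log-concave density $\sigma$. Density bounds along geodesics were used by Loeper \cite{Loeper} to compare $W_2$ with the $H^{-1}$ norm. Here we use the generalized geodesics of \cite{AGS}, and we need the interpolating density to first order.

\begin{lemma}\label{lem:geo}
Let $k$ be bounded and Lipschitz with $\int k\dd\sigma=0$. For every $h\in L^2(\sigma)$,
\[
\liminf_{t\downarrow0}t^{-2}\cT_\sigma\bigl((1+tk)\sigma\bigr)\ge\int hk\dd\sigma-\frac12\cE_\sigma(h).
\]
\end{lemma}

\begin{proof}
We may assume $\cE_\sigma(h)<\infty$. Let $t$ be small and $\mu=(1+tk)\sigma$. In this proof, $C$ depends only on $k$ and $\kappa$.

\textbf{Step 1: smoothing.}
Fix a probability density $\eta\in C_c^\infty(\Omega)$. For $\eps\in(0,1)$, put $\eta_\eps(x,y)=\eps^{-d}\eta\bigl((y-(1-\eps)x)/\eps\bigr)$. If $x\in\Omega$, then $\eta_\eps(x,\cdot)$ has compact support in $\Omega$ by convexity. Define
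\begin{gather*}
\varphi_\eps(x)=\int\eta_\eps(x,y)\varphi(y)\dd y+\frac\eps2|x|^2\qquad(x\in\R^d),\\
h_\eps(x)=\int\eta_\eps(x,y)h(y)\dd y,\qquad\gamma_\eps(x)=\int\eta_\eps(x,y)\dd\Gamma(h)(y)\qquad(x\in\Omega).
\end{gather*}
Then $h_\eps\to h$ in $L^1_{\rm loc}$. Moreover
\[
\nabla h_\eps=(1-\eps)\int\eta_\eps A\omega\dd\fm,\qquad D^2\varphi_\eps=(1-\eps)^2\int\eta_\eps A\dd\fm+\eps I,
\]
so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|\nabla h_\eps\cdot e|^2\le\gamma_\eps\;D^2\varphi_\eps\,e\cdot e\qquad\text{in }\Omega,\text{ for all }e\in\R^d .
\end{equation}
If $x\in\Omega$ and $\eta_\eps(x,y)>0$, log-concavity gives $\sigma(y)\ge c^\eps\sigma(x)$, where $c=\min_{\supp\eta}\sigma/\sup\sigma>0$. Therefore
\begin{equation}\label{eq:gam}
\int\gamma_\eps\dd\sigma\le c^{-\eps}(1-\eps)^{-d}\cE_\sigma(h).
\end{equation}
Let $\sB_\eps$ and $\cT^\eps_\sigma$ be associated with $\varphi_\eps$. By dominated convergence, $\varphi_\eps\to\varphi$ in $L^1(\sigma)$ and $\nabla\varphi_\eps\to\nabla\varphi$ in $L^2(\sigma)$. Thus $\int|\sB_\eps-\sB|\dd\pi\to0$ uniformly over $\pi\in\Pi(\sigma,\mu)$, and $\cT_\sigma^\eps(\mu)\to\cT_\sigma(\mu)$.

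\textbf{Step 2: the interpolating densities.}
The measure $\nu_\eps=\nabla\varphi_{\eps\#}\sigma$ is absolutely continuous. Let $T_0=(\nabla\varphi_\eps)^{-1}$, let $T_1$ be the Brenier map from $\nu_\eps$ to $\mu$, and let $T_s=(1-s)T_0+sT_1$. Take $Y\sim\nu_\eps$ and set $X_s=T_s(Y)\in\Omega$. By \eqref{eq:gap}, $\E\sB_\eps(X_0,X_1)=\cT^\eps_\sigma(\mu)$.

For $s<1$, $T_s$ is the gradient of a strongly convex function, so the law $\mu_s$ of $X_s$ is absolutely continuous. By \cite[Theorem~4.4]{McCann97}, for each $s\in[0,1]$ the Jacobian equation $\nu_\eps=\mu_s(T_s)\det DT_s$ holds $\nu_\eps$-a.e., with $DT_s$ taken in the sense of Alexandrov. The concavity of $\log\det$ then gives $\mu_s(X_s)\le\sigma(X_0)^{1-s}\mu(X_1)^s$ a.s. With $e=X_1-X_0$, this implies
\begin{align*}
\log\mu_s(X_s)&\le-(1-s)V(X_0)-sV(X_1)+st\,k(X_1)\\
&\le-V(X_s)+st\,k(X_s)+s(1-s)\Bigl(t\Lip(k)|e|-\frac\kappa2|e|^2\Bigr)\\
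&\le-V(X_s)+st\,k(X_s)+Ct^2 .
\end{align*}
Since $\mu_s$ and $(1+stk)\sigma$ both have mass one, we obtain
\begin{equation}\label{eq:mus}
\mu_s\le(1+stk+Ct^2)\sigma,\qquad\norm{\mu_s-(1+stk)\sigma}_{L^1}\le2Ct^2 .
\end{equation}

\textbf{Step 3: conclusion.}
Let $\hat h_\eps$ be the truncation of $h_\eps$ at $\pm M$. By \eqref{eq:CS} and Young's inequality,
\begin{align*}
\int_0^1\bigl(\hat h_\eps(X_s)-\hat h_\eps(X_0)\bigr)\dd s&=\int_0^1(1-s)\frac{\mathrm d}{\mathrm ds}\hat h_\eps(X_s)\dd s\\
&\le\frac t2\int_0^1(1-s)\gamma_\eps(X_s)\dd s+\frac1{2t}\sB_\eps(X_0,X_1).
\end{align*}
Taking expectations and using \eqref{eq:mus} on both sides, we get
\[
t^{-2}\cT^\eps_\sigma(\mu)\ge\int\hat h_\eps k\dd\sigma-\frac{1+Ct}2\int\gamma_\eps\dd\sigma-CMt .
\]
It remains to let $\eps\to0$, using \eqref{eq:gam}, then $t\to0$, and finally $M\to\infty$.
\end{proof}

\subsection{Differentiability of the potential}

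We write $L^2_\diamond(w)$ for the functions in $L^2(w)$ with zero mean under $w$, and we normalize the potentials to have zero mean under $w$.

\begin{thm}\label{thm:lin}
Let $w$ be admissible and let $\nu$ be any compactly supported probability measure.
\begin{enumerate}
\item[(i)] For every $h\in L^2(w)$, one has $\Var_w(h)\le CL\,\cE_w(h)$. Consequently, for $f\in L^2_\diamond(w)$ there is a unique $G_w^\nu f\in L^2_\diamond(w)$ of finite energy such that
\[
\cE_w(G^\nu_wf,h)=\int fh\dd w\qquad\text{for all }h\in L^2(w)\text{ with }\cE_w(h)<\infty .
\]
The operator $G_w^\nu$ is symmetric and nonnegative on $L^2_\diamond(w)$, with norm at most $CL$.
\item[(ii)] Let $f\in L^2_\diamond(w)$ be bounded and $w_t=(1+tf)w$. As $t\to0$,
\[
\frac{\varphi^\nu_{w_t}-\varphi^\nu_w}t\to-G_w^\nu f\qquad\text{in }L^p(w)\text{ for all }p<\infty,
\]
and
\[
\tfrac12W_2^2(w_t,\nu)=\tfrac12W_2^2(w,\nu)+t\int\bigl(\tfrac12|x|^2-\varphi\bigr)f\dd w+\frac{t^2}2\int f\,G^\nu_wf\dd w+o(t^2).
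\]
\end{enumerate}
\end{thm}

\begin{proof}
Changing $f$ into $-f$, it suffices to consider $t\downarrow0$.

\textbf{Step 1: upper bounds.}
Put $u_t=\varphi^\nu_{w_t}-\varphi$ and $h_t=u_t/t$. By Lemma~\ref{lem:dual},
\begin{equation}\label{eq:Tt}
t^{-2}\cT_w(w_t)=-\int h_tf\dd w-t^{-2}\int Su_t\dd w .
\end{equation}
By \eqref{eq:stab} and Rellich's theorem, $(h_t)$ is precompact in $L^p(w)$ for all $p<\infty$. Along any sequence for which $h_t\to h$, Lemma~\ref{lem:liminf} gives
\begin{equation}\label{eq:upper}
\limsup t^{-2}\cT_w(w_t)\le-\int hf\dd w-\tfrac12\cE_w(h).
\end{equation}
Now apply \eqref{eq:poinc} to the truncation of $u_t$ at $\pm Mt$, use the first part of \eqref{eq:cacc}, and let $t\to0$ and then $M\to\infty$. This gives $\Var_w(h)\le CL\liminf t^{-2}\int Su_t\dd w$, so that \eqref{eq:Tt} implies
\begin{equation}\label{eq:upper2}
\limsup_{t\downarrow0}t^{-2}\cT_w(w_t)\le CL\norm f^2_{L^2(w)} .
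\end{equation}
All of this also applies to the admissible density $\sigma$, with the same $\varphi$ and the target $\nabla\varphi_\#\sigma$.

\textbf{Step 2: proof of (i).}
Lemma~\ref{lem:geo} and \eqref{eq:upper2} give
\[
\int hk\dd\sigma-CL\norm k_{L^2(\sigma)}^2\le\tfrac12\cE_\sigma(h)
\]
for all bounded Lipschitz $k\in L^2_\diamond(\sigma)$. These functions are dense, so $\Var_\sigma(h)\le2CL\,\cE_\sigma(h)$. The inequality for $w$ follows because $w$ and $\sigma$ are comparable. By lower semicontinuity, the space $\cH$ of $L^2$ functions of finite energy, taken modulo constants, is a Hilbert space for each of the equivalent norms $\cE_w^{1/2}$ and $\cE_\sigma^{1/2}$. The Riesz theorem then defines $G_w=G^\nu_w$, and likewise $G_\sigma$.

\textbf{Step 3: reduction to a lower bound.}
The right-hand side of \eqref{eq:upper} equals $\frac12\cE_w(G_wf)-\frac12\cE_w(h+G_wf)$. Suppose that
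\begin{equation}\label{eq:lower}
\liminf_{t\downarrow0}t^{-2}\cT_w(w_t)\ge\tfrac12\cE_w(G_wf).
\end{equation}
Then every limit point $h$ equals $-G_wf$, and $t^{-2}\cT_w(w_t)\to\frac12\cE_w(G_wf)$. In view of \eqref{eq:gap}, this is (ii). By \eqref{eq:Tt} we also get
\begin{equation}\label{eq:recov}
\frac2{t^2}\int Su_t\dd w\to\cE_w(G_wf).
\end{equation}
By Lemma~\ref{lem:geo}, \eqref{eq:lower} holds for the pair $(\sigma,k)$ in place of $(w,f)$, for every bounded Lipschitz $k\in L^2_\diamond(\sigma)$.

\textbf{Step 4: change of source.}
Fix such a $k$ and let $h=G_\sigma k$. By Step~3 there are Lipschitz functions $v_t$ such that $v_t/t\to-h$ in $L^2(\sigma)$ and $2t^{-2}\int Sv_t\dd\sigma\to\cE_\sigma(h)$. Apply Lemma~\ref{lem:liminf} with the positive weight $w'=2\Lambda\sigma-w$. Both sides of that lemma are linear in the weight, so by subtraction
\[
\limsup_{t\downarrow0}\frac2{t^2}\int Sv_t\dd w\le2\Lambda\cE_\sigma(h)-\cE_{w'}(h)=\cE_w(h).
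\]
Using $v_t$ as a test function in \eqref{eq:dual}, we obtain
\[
\liminf_{t\downarrow0}t^{-2}\cT_w(w_t)\ge\int hf\dd w-\tfrac12\cE_w(h).
\]
The functions $G_\sigma k$ are dense in $\cH$, because an element which is $\cE_\sigma$-orthogonal to all of them is orthogonal in $L^2(\sigma)$ to every $k$, hence constant. Letting $h\to G_wf$ in $\cH$ proves \eqref{eq:lower}.
\end{proof}

\section{Statistical properties}\label{sec-CLT}

\subsection{Stochastic setting}

Assume \eqref{eq:ass}. We normalize all potentials to have zero mean under $\rhob$, and we write $\varphi^\nu=\varphi_{\rhob}^\nu$ and $G^\nu=G^\nu_{\rhob}$. The potentials depend measurably on $\nu$ by the stability of optimal transport. By Theorem~\ref{thm:lin}, so does $G^\nu f$ for each $f$, and $\overline G=\E G^\nu$ is a bounded, symmetric, nonnegative operator on $L^2_\diamond(\rhob)$. Set
\[
\xi_n=\frac1{\sqrt n}\sum_{i=1}^n(\varphi^{\nu_i}-\E\varphi^\nu),\qquad\zeta_n=(\lambda+\overline G)^{-1}\xi_n .
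\]
The spaces $L^q$ with $2\le q<\infty$ have type $2$, and $\norm{\varphi^\nu}_{L^q(\rhob)}+\norm{\nabla\varphi^\nu}_{L^q(\rhob)}\le C_qL(\nu)$. Hence (see \cite[Chapters~9 and~10]{LT})
\begin{equation}\label{eq:xi}
\norm{\xi_n}_{L^q(\rhob)}+\norm{\nabla\xi_n}_{L^q(\rhob)}=O_P(1),
\end{equation}
and $\zeta_n$ converges in distribution in $L^2_\diamond(\rhob)$ to
\[
\zeta\sim\mathcal N\bigl(0,(\lambda+\overline G)^{-1}\Var(\varphi^\nu)(\lambda+\overline G)^{-1}\bigr),
\]
where $\Var(\varphi^\nu)$ is the covariance operator of $\varphi^\nu$ in that space.

The averages $\overline L_n=\frac1n\sum_iL(\nu_i)$ converge a.s. By \eqref{eq:char}, the functions $\log(\rhob_n/\rhob)$ are therefore a.s.\ equi-Lipschitz. Since $W_2(\rhob_n,\rhob)\to0$, they tend to zero uniformly on bounded subsets of $\Omega$. As $\rhob$ has Gaussian decay, it follows that
\begin{equation}\label{eq:LLN}
\norm{\rhob_n/\rhob-1}_{L^2(\rhob)}\to0\quad\text{and}\quad\norm{\rhob_n-\rhob}_\infty\to0\qquad\text{a.s.}
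\end{equation}

\subsection{Central limit theorem}

\begin{thm}[central limit theorem]\label{thm:CLT}
Let $\Omega\subset\R^d$ be open and convex, and assume $\E L(\nu)^2<\infty$.
\begin{enumerate}
\item[(i)] In $L^1(\Omega)\cap L^2(\Omega)$,
\[
\sqrt n(\rhob_n-\rhob)=\rhob\,\zeta_n+o_P(1)\xrightarrow{\ d\ }\rhob\,\zeta .
\]
\item[(ii)] If $\Omega$ is bounded, then
\[
\norm{\rhob_n-\rhob}_{L^\infty(\Omega)}+\norm{\rhob_n-\rhob}_{W^{1,1}(\Omega)}=O_P(n^{-1/2}),
\]
and $\sqrt n(\rhob_n-\rhob)\xrightarrow{d}\rhob\,\zeta$ in $W^{s,p}(\Omega)$ for all $s\ge0$ and $1\le p<\infty$ with $sp<1$.
\end{enumerate}
In particular, if $\Omega$ is bounded and convex, these conclusions hold for every law $P$ on $\cP(\overline\Omega)$.
\end{thm}

\begin{proof}
Let $t=n^{-1/2}$ and $Z_n=\sqrt n(\rhob_n-\rhob)$. We compare $\rhob_n$ with finitely many deterministic densities, so that the directional derivative of Theorem~\ref{thm:lin} suffices.

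\textbf{Step 1.}
Fix a bounded $f\in L^2_\diamond(\rhob)$ and let $\mu=(1+tf)\rhob$, with $n$ large. Set
\[
h_t^\nu=\frac{\varphi^\nu_\mu-\varphi^\nu}t,\qquad r_n=\xi_n+\frac1n\sum_{i=1}^nh_t^{\nu_i}-\frac\lambda t\log(1+tf).
\]
By \eqref{eq:stab}, $\norm{h^\nu_t}_{L^4(\rhob)}\le CL(\nu)\norm f_\infty$. Together with \eqref{eq:xi}, this gives $\norm{r_n}_{L^4(\rhob)}=O_P(1)$. By Theorem~\ref{thm:lin} and dominated convergence, $\E\norm{h_t^\nu+G^\nu f}_{L^2(\rhob)}\to0$. The law of large numbers for $G^{\nu_i}f$ then yields
\begin{equation}\label{eq:res}
r_n=(\lambda+\overline G)(\zeta_n-f)+o_P(1)\qquad\text{in }L^2(\rhob).
\end{equation}

\textbf{Step 2.}
Writing \eqref{eq:char} for $\rhob_n$ and for $\rhob$, we find that, up to a constant,
\[
\lambda(\log\rhob_n-\log\mu)=\frac1n\sum_{i=1}^n(\varphi^{\nu_i}_{\rhob_n}-\varphi^{\nu_i}_\mu)+t\,r_n .
\]
Integrate this against $\rhob_n-\mu$. The sum contributes a nonpositive amount by \eqref{eq:mono}. Since $(a-b)(\log a-\log b)\ge2(a-b)^2/(a+b)$, the Cauchy--Schwarz inequality gives
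\[
\frac{4\lambda^2}{t^2}\int\frac{(\rhob_n-\mu)^2}{\rhob_n+\mu}\le\int r_n^2\,(\rhob_n+\mu)\le2\norm{r_n}_{L^2(\rhob)}^2+\norm{r_n}^2_{L^4(\rhob)}\norm[\Big]{\frac{\rhob_n+\mu}{\rhob}-2}_{L^2(\rhob)} .
\]
The last term is $o_P(1)$ by \eqref{eq:LLN}. Now $(\rhob_n-\mu)/t=Z_n-\rhob f$, and $\rhob_n+\mu\to2\rhob$ a.s.\ in $L^1\cap L^\infty$. Using \eqref{eq:res}, we obtain
\begin{equation}\label{eq:net}
\norm{Z_n-\rhob\,\zeta_n}_{L^1\cap L^2}\le C\norm{\zeta_n-f}_{L^2(\rhob)}+o_P(1),
\end{equation}
where $C$ does not depend on $f$.

The sequence $\zeta_n$ is tight. Hence, for each $\eps>0$, there is a finite set of bounded functions in $L^2_\diamond(\rhob)$ such that, for every $n$, $\zeta_n$ lies within distance $\eps$ of this set with probability at least $1-\eps$. Applying \eqref{eq:net} to each of these functions and letting $\eps\to0$ proves (i).

\textbf{Step 3.}
Let $\Omega$ be bounded, fix $q>\max(d,2)$ and put $\delta_n=\norm{\rhob_n-\rhob}_\infty$. Up to a constant,
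\begin{equation}\label{eq:logs}
\lambda\log\frac{\rhob_n}{\rhob}=t\,\xi_n+\frac1n\sum_{i=1}^n(\varphi^{\nu_i}_{\rhob_n}-\varphi^{\nu_i}),
\end{equation}
and the left-hand side vanishes somewhere in $\Omega$. By \eqref{eq:LLN}, Proposition~\ref{prop:stab} a.s.\ applies with $w=\rhob$ and $\mu=\rhob_n$ for large $n$. Morrey's inequality and \eqref{eq:xi} give $\norm{\xi_n}_\infty=O_P(1)$. By \eqref{eq:sup} and (i),
\[
\delta_n\le O_P(t)+C\,\overline L_n\norm{\rhob_n-\rhob}_{L^q}\le O_P(t)+O_P(t^{1/q})\,\delta_n^{1-1/q}.
\]
Thus $\delta_n=O_P(t)$. Taking gradients in \eqref{eq:logs} and using \eqref{eq:stab} with $K=\Omega$, we get $\norm{\nabla\log(\rhob_n/\rhob)}_{L^1}=O_P(t)$. Since $\log\rhob$ is Lipschitz, $Z_n$ is bounded in probability in $L^\infty\cap W^{1,1}$.

Finally, let $g\in L^\infty\cap W^{1,1}$. By convexity of $\Omega$,
\[
\int_{\Omega\cap(\Omega-z)}|g(x+z)-g(x)|\dd x\le\min\bigl(2\norm g_{L^1},|z|\norm{\nabla g}_{L^1}\bigr).
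\]
For $0<sp<1$, the Gagliardo seminorm therefore satisfies
\[
[g]_{W^{s,p}}^p\le C\norm g_\infty^{p-1}\norm g_{L^1}^{1-sp}\norm{\nabla g}_{L^1}^{sp}.
\]
Bounded subsets of $L^\infty\cap W^{1,1}$ are precompact in $L^1$, hence in $L^p$ and in $W^{s,p}$. So $Z_n$ is tight in these spaces, and its limit is identified by (i).
\end{proof}

\section{Optimality of the assumptions}\label{sec-counter}

\subsection{The topology and the convexity of the domain}

Let $\Omega$ be bounded and contain the points $\pm\frac12e_1$ and $\pm\frac32e_1$. Put
\[
\ell(r)=\int_{\{x':(r,x')\in\Omega\}}e^{-|x'|^2/(2\lambda)}\dd x',
\]
and assume that $\ell$ has positive one-sided limits $\ell_\pm$ at $0$. Let $\rho_{a,\tau}$ be the probability density on $\Omega$ proportional to $\exp\bigl((|x_1-a|+\tau x_1-|x|^2/2)/\lambda\bigr)$. Define
\[
\alpha=\rho_{0,0}(\{x_1>0\}),\qquad\nu^\tau=\alpha\delta_{(\tau+1)e_1}+(1-\alpha)\delta_{(\tau-1)e_1},
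\]
and let $P$ be the law of $\nu^\tau$ when $\tau=\pm\frac12$ with equal probabilities.

Suppose that $a=a(\tau)$ solves $\rho_{a,\tau}(\{x_1>a\})=\alpha$. Then the potential from $\rho_{a,\tau}$ to $\nu^s$ is $|x_1-a|+sx_1$. By \eqref{eq:char}, $\rhob=\rho_{0,0}$ and $\rhob_n=\rho_{a(\tau_n),\tau_n}$, where $\tau_n$ is the sample mean of the shifts. The equation for $a$ reads $F(a,\tau)=F(0,0)$, where
\[
F(a,\tau)=\log\int_a^\infty e^{(r-a+\tau r-r^2/2)/\lambda}\ell(r)\dd r-\log\int_{-\infty}^ae^{(a-r+\tau r-r^2/2)/\lambda}\ell(r)\dd r .
\]
This function is continuous and strictly decreasing in $a$. For some $\beta,\gamma>0$,
\[
F(a,\tau)-F(0,0)=\beta\tau-(2/\lambda+\gamma\ell_\pm)a+o(|a|+|\tau|),\qquad\pm=\sign a .
\]
Consequently,
\begin{equation}\label{eq:atau}
a(\tau)=c_\pm\tau+o(\tau)\quad\text{as }\tau\to0^\pm,\qquad c_\pm=\frac\beta{2/\lambda+\gamma\ell_\pm}.
\end{equation}
Below, $Z\sim\mathcal N(0,\frac14)$ is the limit of $\sqrt n\,\tau_n$.

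\begin{example}[the range $sp<1$ is optimal]\label{ex:top}
Let $\Omega=B_2(0)$, so that $c_+=c_-=c$. By \eqref{eq:atau}, the limit of $\sqrt n(\rhob_n-\rhob)$ is
\[
\lambda^{-1}Z\,\rhob\,(x_1-c\sign x_1-\mathrm{const}).
\]
It jumps across $\{x_1=0\}$, so it belongs to no $W^{s,p}(\Omega)$ with $sp\ge1$. Since $\rhob_n-\rhob$ is Lipschitz, the CLT also fails for the norms of $L^\infty$ and $BV$.
\end{example}

\begin{example}[a nonconvex domain]\label{ex:nonconvex}
Let $\Omega=\bigl((-2,2)\times(-1,1)\bigr)\cup\bigl((0,2)\times(-2,2)\bigr)$, so that $\ell_+>\ell_-$ and $\ell_+c_+>\ell_-c_-$. The quantity $(\rhob_n-\rhob)(\{x_1>0\})$ is the signed $\rhob_n$-mass of the strip between $0$ and $a(\tau_n)$. Hence, for some $C>0$,
\[
\sqrt n\,(\rhob_n-\rhob)(\{x_1>0\})\xrightarrow{\ d\ }C\bigl(\ell_+c_+\max(Z,0)+\ell_-c_-\min(Z,0)\bigr).
\]
This limit is neither Gaussian nor centered, for every $\lambda>0$.
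\end{example}

\subsection{The case of unbounded supports}

\begin{thm}\label{thm:counter}
Let $\Omega=\R^2$ and $\lambda=1$. There is a law $P$, uniform on four measures each having a finite exponential moment, such that $\sqrt n(\rhob_n-\rhob)$ does not converge in distribution in $L^1(\R^2)$.
\end{thm}

The barycenter will have two ridges separated by a deep valley. For one of the four targets, a mass of order $n^{-1/2}$ can cross the valley at negligible cost for some values of $n$, but not for others. The construction is in the spirit of Zhikov's examples of weighted Sobolev spaces in which smooth functions are not dense \cite{Zhikov}.

\begin{proof}
\textbf{Step 1: the construction.}
Let $b_j=j^{-2}+j^{-1/2}$ if $j$ is a power of $4$, and $b_j=j^{-2}$ otherwise. The sequence $\eps_k=\sum_{j\ge k}b_je^{-j}$ is strictly decreasing, and
\begin{equation}\label{eq:epsk}
e^k\eps_k\ge k^{-2},\qquad\sum_ke^k\eps_k<\infty,\qquad\liminf_kke^k\eps_k=0,\qquad\limsup_kke^k\eps_k=\infty .
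\end{equation}
We will choose an integer $N\ge16$ and then $\eta\in(0,1]$. The constants $c$ and $C$, and those implied by $\asymp$, depend on neither.

Let $I_N=(-\infty,N+1)$ and $I_k=(k,k+1)$ for $k>N$. Let $\theta$ be the convex function with slope $-\eps_k$ on $I_k$ and $\theta(+\infty)=0$, and let $\ell_k$ be the affine function equal to $\theta$ on $I_k$. Put
\[
H_1=\{x_1<x_2\},\qquad H_2=\{x_2<x_1\},\qquad\phi_0(x)=\log(1+e^{-x_1})+\log(1+e^{-x_2}).
\]
Fix a nonzero $f\in C_c^\infty(B_{1/2}(0))$ which is odd under $x_1\leftrightarrow x_2$, nonnegative on $H_1$, and so small that $\phi_0\pm f$ are convex. Define the convex functions
\begin{gather*}
\phi_1=\max(\theta(x_1),\theta(x_2)),\qquad\phi_2=\tfrac1{50}\bigl(\max(3x_1+4x_2,\,4x_1+3x_2)-3\bigr)_+^2,\\
\phi_3=\eta(\phi_0+f),\qquad\phi_4=\eta(\phi_0-f).
\end{gather*}
Let $\rhob$ be the probability density proportional to $\exp(\sum_{j=1}^4\phi_j-|x|^2/2)$. It is symmetric under $x_1\leftrightarrow x_2$.

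On $H_1$, use the orthonormal coordinates $s=(3x_1+4x_2)/5$ and $y=(3x_2-4x_1)/5$. The function $\phi_2-|x|^2/2$ equals $\frac9{50}-\frac35s-\frac12y^2$ when $s\ge\frac35$, and $-|x|^2/2$ otherwise. Also $0\le\phi_1+\phi_3+\phi_4\le C(1+(x_1)_-)$ on $H_1$, and $(x_1)_-\le|y|$ when $s\ge0$. It follows that $\rhob$ has an exponential moment, that its normalizing constant is $\asymp1$, and that
\begin{equation}\label{eq:ridge}
\rhob(x)\asymp\exp\Bigl(-x_1-\tfrac9{50}\bigl(x_2-\tfrac43(x_1-1)\bigr)^2\Bigr)\qquad\text{for }1\le x_1\le x_2 .
\end{equation}
Let $P$ be uniform on the measures $(4\nabla\phi_j)_\#\rhob$, $1\le j\le4$. They have exponential moments, and $\rhob$ is their barycenter by \eqref{eq:char}.

Let $\cT_j$ be the cost \eqref{eq:gap} associated with $\phi_j$ and $\rhob$, and let $\KL$ be the relative entropy. For $t=n^{-1/2}$ and $z=(0,0,1,-1)/(2\eta)$, set
\[
\Psi_t=t^{-2}\max_\mu\Bigl\{t\int f\dd(\mu-\rhob)-\KL(\mu|\rhob)-\sum_{j=1}^4(1+tz_j)\cT_j(\mu)\Bigr\}.
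\]
By Lemma~\ref{lem:app}, it suffices to show that $\Psi_t$ does not converge.

Write $\norm f=\norm f_{L^2(\rhob)}$ and $J=\int_{H_1}f\dd\rhob\ge c$. Let $Q=I_N\times I_N$ and $c_0=\eps_N^{-1}\int_{I_N}\rhob(r,r)\dd r\le C/\eps_N$. Then
\begin{equation}\label{eq:diag}
\rhob\bigl(\{x\in Q:0<\eps_N(x_2-x_1)<\tau\}\bigr)=c_0\tau+o(\tau)\qquad\text{as }\tau\downarrow0 .
\end{equation}

\textbf{Step 2: scales at which the valley can be crossed.}
By \eqref{eq:epsk}, we can let $n$ and $K$ tend to infinity in such a way that $K\eps_K\ll t\ll e^{-K}$. Take $\mu=(1+tf)\rhob$. Since $\phi_2$ vanishes on $B_{1/2}(0)$, we have $\cT_2(\mu)=0$. Since $\rhob\asymp1$ on that ball, the Benamou--Brenier formula gives $W_2(\mu,\rhob)\le Ct$. Hence $\cT_3(\mu)+\cT_4(\mu)\le C\eta t^2$.

On the cell $V_k^i=\{x\in H_i:x_i\in I_k\}$, the map $\nabla\phi_1$ equals $-\eps_ke_i$. By \eqref{eq:gap}, $\cT_1(\mu)$ is the least cost of assigning $\mu$ to these atoms, with prescribed masses $\rhob(V_k^i)$, when sending $x$ to the atom of $V_k^i$ costs $\phi_1(x)-\ell_k(x_i)$. The measure $\mu$ has an excess $tJ$ in $V_N^1$ and the same deficit in $V^2_N$. Write $J=J_0+J_1$ with $J_0,J_1\ge0$.

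We send the mass $tJ_0$ directly to the atom of $V_N^2$, using the points of $Q\cap H_1$ nearest to the diagonal. By \eqref{eq:diag}, this costs $t^2J_0^2/(2c_0)+o(t^2)$. The mass $m=tJ_1$ goes along the chain
\[
V_N^1\to V_{N+1}^1\to\dots\to V_K^1\to V_K^2\to\dots\to V_N^2,
\]
each cell giving a mass $m$ to the atom of the next. For this we use only points of the ridge $|x_2-\frac43(x_1-1)|\le1$ and of its mirror image.

For the step between $V^i_{k-1}$ and $V_k^i$, \eqref{eq:ridge} shows that the points with $|x_i-k|\le Cme^k$ suffice, and $me^k\le me^K\to0$. This step costs at most $C\eps_{k-1}e^km^2$. For the step $V_K^1\to V_K^2$, we use points with $x_1\in(K+\frac13,K+\frac23)$, whose mass is $\asymp e^{-K}\gg m$. Their unit cost is $\eps_K(x_2-x_1)\le CK\eps_K$, so this step costs $o(t^2)$. All the sets used are disjoint for large $n$. Thus
\[
\cT_1(\mu)\le\frac{t^2}2\Bigl(\frac{J_0^2}{c_0}+\frac{J_1^2}{c_1}\Bigr)+o(t^2),\qquad\text{where }\frac1{c_1}=C\sum_{k\ge N}e^k\eps_k .
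\]
Optimizing the splitting of $J$ and using $\KL(\mu|\rhob)=\frac{t^2}2\norm f^2+o(t^2)$, we get
\begin{equation}\label{eq:closed}
\limsup_n\Psi_t\ge\frac12\norm f^2-\frac{J^2}{2(c_0+c_1)}-C\eta .
\end{equation}

\textbf{Step 3: scales at which it cannot.}
By \eqref{eq:epsk}, we can also let $n$ and $K$ tend to infinity with $e^{-K}\ll t\ll K\eps_K$. Fix $a>0$ and put
\[
\tau=at,\qquad\theta_K=\max_{N\le k\le K}\ell_k,\qquad\Delta(x)=\phi_1(x)-\theta_K(x_2)\ge0,\qquad u=(\tau-\Delta)_+ .
\]
Then $0\le u\le\tau$ and $u/\tau\to\ind_{H_2}$ a.e. Let $S$ and $\sB$ be associated with $\phi_1$. Since $u\ge0$, we have $Su\le u$. For $x\in V_k^2$ with $k\le K$,
\[
u(x')+\sB(x,x')\ge\tau+\theta_K(x_2')-\ell_k(x_2')\ge\tau\qquad\text{for all }x',
\]
so $Su(x)=0$. By \eqref{eq:ridge}, the set $\{\min(x_1,x_2)\ge K+1\}$ contributes at most $C\tau e^{-K}=o(t^2)$ to $\int Su\dd\rhob$.

There remains the set $H_1\cap\{x_1<K+1\}$, on which
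\[
\Delta=\theta_K(x_1)-\theta_K(x_2)\ge(x_2-x_1)|\theta_K'(x_2)| .
\]
Its part in $Q$ contributes at most $c_0\tau^2/2+o(t^2)$, by \eqref{eq:diag}. Outside $Q$ we have $x_2\ge N+1$, and we claim that $\Delta<\tau$ forces $x_2-x_1\le x_2/8$ for large $n$. Indeed, if $x_2\ge K/2$, then $x_2-x_1\le\tau/\eps_K=o(K)$. If $x_2<K/2$, then $x_2-x_1\le\tau K^2e^{K/2}\to0$, because $\tau\le CKe^{-K}$. At such points \eqref{eq:ridge} gives $\rhob\le Ce^{-cx_2^2}$. Integrating first in $x_1$, we conclude that
\[
\int Su\dd\rhob\le\frac{\tau^2}2(c_0+c_2)+o(t^2),\qquad\text{where }c_2=C\sum_{k>N}\frac{e^{-ck^2}}{\eps_k}.
\]
Now bound $\cT_1$ from below by \eqref{eq:dual}, and drop $\cT_2,\cT_3,\cT_4\ge0$. With $g=tf+u$, the Gibbs variational formula gives
\[
t^2\Psi_t\le\log\int e^{g-\int g\dd\rhob}\dd\rhob+\int Su\dd\rhob .
\]
Since $g/t\to f+a\ind_{H_2}$ boundedly and a.e., the first term is $\frac{t^2}2(\norm f^2-2aJ+a^2/4)+o(t^2)$. Optimizing in $a$, we get
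\begin{equation}\label{eq:open}
\liminf_n\Psi_t\le\frac12\norm f^2-\frac{J^2}{2(c_0+c_2+1/4)} .
\end{equation}

\textbf{Step 4: conclusion.}
By \eqref{eq:epsk}, $c_1\to\infty$ and $c_2\to0$ as $N\to\infty$. Fix $N$ such that $c_1\ge c_2+1$. Since $J\ge c$ and $c_0\le C/\eps_N$ uniformly in $\eta$, the right-hand side of \eqref{eq:closed} exceeds that of \eqref{eq:open} when $\eta$ is small.
\end{proof}

\begin{remark}
Theorem~\ref{thm:counter} shows that the condition on the supports in \eqref{eq:ass} cannot be replaced by finiteness of moments of all orders. That condition is of course not necessary, and we do not know a characterization of the laws with unbounded supports for which the CLT holds.
\end{remark}

\appendix

\section{An auxiliary probability result}

Let $\Omega=\R^d$ and $\lambda=1$. Let $P$ be uniform on $m$ measures $\nu^1,\dots,\nu^m$ with finite moments of all orders. Assume that the functions $\phi_j=\varphi^{\nu^j}_{\rhob}/m$ have gradients of at most linear growth, and let $\cT_j$ be the cost \eqref{eq:gap} associated with $\phi_j$ and $\rhob$. For $z$ in $\mathcal Z=\{z\in\R^m:\sum_jz_j=0\}$ with $t|z|\le\frac12$, set
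\[
\Psi_t(z)=t^{-2}\max_\mu\Bigl\{t\sum_jz_j\int\phi_j\dd(\mu-\rhob)-\KL(\mu|\rhob)-\sum_j(1+tz_j)\cT_j(\mu)\Bigr\}.
\]

\begin{lemma}\label{lem:app}
If $\sqrt n(\rhob_n-\rhob)$ converges in distribution in $L^1(\R^d)$, then $\Psi_t(z)$ converges as $t=n^{-1/2}\to0$, for every $z\in\mathcal Z$.
\end{lemma}

\begin{proof}
By \eqref{eq:char} and \eqref{eq:gap}, the expression in braces is a constant minus the barycenter functional for the weights $(1+tz_j)/m$. The maximizer $\mu_z$ is therefore the corresponding barycenter, and its sixth moment is bounded uniformly in $t$ and $z$. Since $\norm{\sqrt\mu-\sqrt{\rhob}}_{L^2}^2\le\KL(\mu|\rhob)$, we have
\begin{equation}\label{eq:hell}
\int|g|\,|\mu-\rhob|\le\KL(\mu|\rhob)^{1/2}\Bigl(2\int g^2(\mu+\rhob)\Bigr)^{1/2}
\end{equation}
for every measurable $g$. Comparing $\mu_z$ with $\rhob$ and using \eqref{eq:hell}, we get
\[
\KL(\mu_z|\rhob)+\sum_j\cT_j(\mu_z)\le Ct^2|z|^2,\qquad0\le\Psi_t(z)\le C|z|^2 .
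\]
Another use of \eqref{eq:hell} gives
\[
t^{-1}\int_{\{|x|>R\}}|\phi_j|\,|\mu_z-\rhob|\le C|z|/R\qquad\text{for }R\ge1 .
\]

The function $\Psi_t$ is convex. A subgradient $g_t(z)$ at $z$ is the projection on $\mathcal Z$ of the vector with entries $t^{-1}\bigl(\int\phi_j\dd(\mu_z-\rhob)-\cT_j(\mu_z)\bigr)$. Write the empirical weights as $(1+tY_{n,j})/m$. Then $Y_n$ converges in distribution to a nondegenerate Gaussian vector $Y$ in $\mathcal Z$, and $\rhob_n=\mu_{Y_n}$ with probability tending to one. By the hypothesis and the bounds above, $g_t(Y_n)$ converges in distribution.

Every subsequence of $\Psi_t$ has a further subsequence converging locally uniformly to a convex function $\Psi$ with $\Psi(0)=0$. Along it, $g_t(z_n)\to\nabla\Psi(z)$ whenever $z_n\to z$ and $\Psi$ is differentiable at $z$. Hence $g_t(Y_n)\xrightarrow{d}\nabla\Psi(Y)$, and the law of $\nabla\Psi(Y)$ is the same for all limit points $\Psi$. By McCann's theorem \cite{McCann95}, the gradient of a convex function pushing a given absolutely continuous measure to a given measure is unique almost everywhere. So all limit points coincide.
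\end{proof}

\end{document}
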